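\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb R}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathfrak e}
\newcommand{\HS}{\mathrm{HS}}

\title{A Universal Limit Law for Critical-Threshold Instability\\ in Real Phase Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limiting distribution of the Balan--Wang stability parameter $\omega(A)$ at the injectivity threshold of real phase retrieval. If $A\in\R^{(2M-1)\times M}$ has iid entries with mean zero, variance one and no atoms, then
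\[
 \Pbb\{\omega(A)>t\,4^{-M}\}\longrightarrow e^{-t/(2\sqrt\pi)},\qquad t\ge0 .
\]
The entries need not have a density or any moment beyond the second. Earlier work gave the order of magnitude for Gaussian entries, and the exponential rate for subgaussian entries with a bounded density.

The law follows from a Poisson limit theorem for the least singular values of all $(M+r)$-row submatrices of an $N\times M$ matrix, valid for every fixed $r\ge0$ and every aspect ratio greater than one. All moments of the counting process converge, and this conclusion fails for every entry law with an atom.
\end{abstract}

\section{Introduction}

In real phase retrieval a signal $x\in\R^M$ is observed through $|Ax|$, where $A\in\R^{N\times M}$ and the modulus is taken entrywise. These data determine every signal up to sign for generic $A$ when $N\ge 2M-1$, and for no $A$ when $N$ is smaller \cite{BCE}. Two numbers measure the stability of the recovery: the optimal lower Lipschitz constant $L_A$ of $x\mapsto|Ax|$ on $\R^M/\{\pm1\}$, and the parameter
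\[
 \omega(A)=\min_{S\subset[N]:\ \rank(A_S)<M}\smin(A_{S^c})
\]
of Balan and Wang \cite{BW}. For generic $A$ with $N=2M-1$, both equal the smallest of the least singular values of the square row submatrices.

Open Problem~21 of \cite{Rand} asks for the value of $\omega(A)$ at this threshold when $A$ is standard Gaussian. Shmalo \cite{Shm} showed that $\omega(A)=4^{-M+o(M)}$ in probability. H\"aggblom \cite{Hag} proved that, with probability tending to one, $\sqrt M\binom{2M-1}{M}\omega(A)$ lies between $1/w_M$ and $w_M$ for every subexponential sequence $w_M\to\infty$.

We identify the limit of this variable and show that it does not depend on the entry law. Let the entries be independent copies of a real random variable $\xi$ such that
\begin{equation}\label{eq:H}
 \Ebb\xi=0,\qquad \Ebb\xi^2=1,\qquad \Pbb\{\xi=t\}=0\quad\text{for every }t\in\R .
\end{equation}
Then, for $N=2M-1$ and $t\ge0$,
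\[
 \Pbb\left\{\sqrt M\binom{2M-1}{M}\,\omega(A)>t\right\}\longrightarrow e^{-t}.
\]
More generally, fix $r\ge0$ and let $N/M$ stay in a compact subset of $(1,\infty)$. Theorem~\ref{thm:main} states that the points
\[
 \sqrt M\binom{N}{M+r}^{1/(r+1)}\smin(A_T),\qquad T\subset[N],\quad |T|=M+r,
\]
converge, with all moments, to a Poisson process of intensity $y^r\,dy/r!$. For $N=2M-1+r$ this gives a Weibull law for $\omega(A)$ and the exact order of $L_A$.

The proof uses the method of moments and has two main steps. First, kernel vectors with well-separated supports are jointly free of arithmetic structure at all frequencies up to $e^{DM}$, for any fixed $D$. This gives joint small-ball bounds at exponentially small scales even when the law of $\xi$ is singular. Second, we compare the least singular value with the inner products of $r+1$ rows with the normal to the remaining rows. The two differ by a factor that behaves like $1/|g|$, with $g$ standard Gaussian. The identity $\Ebb e^{-u^2/(2g^2)}=e^{-u}$ then turns a local limit theorem for these inner products into the Laplace transform of the Poisson intensity.

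The closest results beyond \cite{Hag,Shm} concern subgaussian entries with a bounded density. For such entries, Yang, Wen and Shmalo \cite{YWS} found the exponential rate when $r=0$. Wen, H\"aggblom and Yang \cite{WHY} found the logarithmic rates of the row minimum and of $L_A$ whenever $(r+1)\log M=o(M)$. For fixed $r$, our results remove the factor $e^{o(M)}$ left undetermined in these papers, as well as their density and tail assumptions. For a single square matrix, sharp small-ball bounds are known for subgaussian entries \cite{SSS} and for signs \cite{Gong}, but their additive errors are too large to be summed over $4^M$ submatrices.

Several of our tools come from earlier work. The counting setup and the idea of conditioning on shared rows are used in \cite{Hag}. Spread vectors, the reduction to distances, test projections and no-gaps delocalization are due to Rudelson and Vershynin \cite{RV08,RVdeloc,RVgaps}. Lemma~\ref{lem:volume} is a continuous form of Livshyts's weighted random rounding \cite{Liv}, and Proposition~\ref{prop:smooth} follows the inversion of randomness of Tikhomirov \cite{Tik}. The projection argument in Appendix~\ref{app:profile} is that of Tao and Vu \cite{TV} and Nguyen and Vu \cite{NV}.

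We do not treat growing $r$, and for $r\ge1$ we obtain the order of $L_A$ but not its limit law. The conjecture of Balan and Wang that $\omega(A)$ is exponentially small for \emph{every} $(2M-1)\times M$ matrix with bounded rows is not settled here.

Sections~\ref{sec:setup} and~\ref{sec:counting} fix notation. Section~\ref{sec:kernel} studies kernel vectors, Section~\ref{sec:one} treats one submatrix, and Section~\ref{sec:overlap} treats several. The limit theorems are in Section~\ref{sec:main}. The appendices prove two delocalization lemmas under \eqref{eq:H}.

\section{Setup}\label{sec:setup}

Subscripts select rows of a matrix or coordinates of a vector. We put $\smin(B)=\min_{\|x\|=1}\|Bx\|$. We use the formula of Balan and Wang \cite{BW}
\begin{equation}\label{eq:BW}
 L_A^2=\min_{I\subset[N]}\bigl(\smin(A_I)^2+\smin(A_{I^c})^2\bigr).
\end{equation}
The following reduction is known; see \cite{Hag,WHY}.

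\begin{lemma}[Reduction to row submatrices]\label{lem:reduction}
If $N=2M-1+r$ and any $M$ rows of $A$ are linearly independent, then
\[
 \omega(A)=\min_{|T|=M+r}\smin(A_T),\qquad
 L_A^2=\min\Bigl\{\omega(A)^2,\min_{M\le|I|<M+r}\bigl(\smin(A_I)^2+\smin(A_{I^c})^2\bigr)\Bigr\}.
\]
In particular $L_A=\omega(A)$ when $r=0$.
\end{lemma}

\begin{proof}
Here $\rank(A_S)<M$ means $|S^c|\ge M+r$, and adding rows cannot decrease $\smin$. This gives the first identity. In \eqref{eq:BW}, the partitions with a side of size less than $M$ have minimum $\omega(A)^2$.
\end{proof}

From now on $\xi$ satisfies \eqref{eq:H}, and $b$ denotes a vector of independent copies of $\xi$. Since $\xi$ has no atoms, expansion along a row shows inductively that all minors of a matrix with such entries are nonzero almost surely. Constants $c,C>0$ may change from line to line. They may depend on the law of $\xi$ and on fixed parameters, but not on the dimension, which is always large.

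Let $\varphi$ be the characteristic function of $\xi$. It is $1$-Lipschitz, it satisfies $|\varphi(t)|<1$ for $t\ne0$, and $|\varphi(t)|\le e^{-t^2/4}$ on some interval $[-t_0,t_0]$. If $\xi'$ is an independent copy of $\xi$ and $g$ is standard Gaussian, then
\begin{equation}\label{eq:wiener}
 \Ebb|\varphi(\lambda g)|^2=\Ebb e^{-\lambda^2(\xi-\xi')^2/2}\downarrow0\qquad(\lambda\to\infty).
\end{equation}
For $u\in\R^q$ and a matrix $x\in\R^{q\times m}$, put
\[
 \Phi(u)=\prod_j|\varphi(u_j)|,\qquad \mathcal I(x,L)=\int_{\|\theta\|\le L}\Phi(x\theta)\,d\theta .
\]
Esseen's inequality \cite{Ess} states that
\begin{equation}\label{eq:esseen}
 \sup_w\Pbb\{\|x^\top b-w\|\le\rho\}\le C_m\rho^m\,\mathcal I(x,1/\rho).
\end{equation}
Summing over cubes of diameter $\rho$ gives the same bound for $\Ebb e^{-\|x^\top b\|^2/\rho^2}$, with a larger $C_m$.

Finally, let $Q(t)$ be the supremum of $\Pbb\{|\langle z,b\rangle-w|\le t\}$ over $w\in\R$ and all vectors $z$, of any dimension, with $\|z\|\ge1/2$. Then
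\begin{equation}\label{eq:Q}
 Q(t)\longrightarrow0\qquad(t\to0).
\end{equation}
Indeed, if some $|z_j|\ge\sqrt t$, the probability is at most $\sup_w\Pbb\{|\xi-w|\le\sqrt t\}$, which tends to zero. Otherwise \eqref{eq:esseen} with $\rho=\sqrt t/t_0$ bounds it by $C\sqrt t$.

\section{Counting setup}\label{sec:counting}

Fix $r\ge0$, and let $A\in\R^{N\times M}$ have iid entries distributed as $\xi$, where
\begin{equation}\label{eq:aspect}
 1<\liminf N/M\le\limsup N/M<\infty .
\end{equation}
Set
\[
 k=r+1,\qquad n=M+r,\qquad K=\binom Nn,\qquad \eps=K^{-1/k},
\]
so that $e^{-CM}\le\eps\le e^{-cM}$. For $|T|=n$ define
\[
 y_T=\frac{\sqrt M}{\eps}\,\smin(A_T),\qquad E_T=\{y_T\le M^2\}.
\]
Our goal is to prove that, for every $\ell\ge1$ and all $s_1,\dots,s_\ell>0$,
\begin{equation}\label{eq:goal}
 \sum_{T_1,\dots,T_\ell\text{ distinct}}\Ebb\prod_{i=1}^\ell e^{-s_iy_{T_i}}
 \longrightarrow\prod_{i=1}^\ell s_i^{-k}.
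\end{equation}

\section{Kernel vectors}\label{sec:kernel}

In this section $X$ is a $p\times q$ matrix of independent copies of $\xi$, with $p\le q\le\Lambda p$ for a fixed $\Lambda$, and $k\ge1$ is any fixed integer. A statement holds \emph{with overwhelming probability} if, for each $D\ge1$, its constants can be chosen so that it fails with probability at most $e^{-Dp}$ for large $p$. Since $D$ is arbitrary, a bound $O(e^{-Dp})$ suffices in the proofs.

Call $x\in\R^{q\times m}$ \emph{$c$-spread} if, for every unit $\theta\in\R^m$, at least $cp$ coordinates of $x\theta$ have modulus in $[c/\sqrt p,\,1/(c\sqrt p)]$. If each entry of such a matrix is changed by at most $c/(2\sqrt{mp})$, the result is $c/2$-spread. For $c$-spread $x$ and fixed $R$,
\begin{equation}\label{eq:lowfreq}
 \Phi(x\theta)\le e^{-c^3\|\theta\|^2/4}+e^{-c'p}\qquad(\|\theta\|\le R\sqrt p),
\end{equation}
where $c'>0$ depends on $R$. The first term covers $\|\theta\|\le ct_0\sqrt p$. For the other $\theta$, at least $cp$ coordinates of $x\theta$ have modulus in $[c^2t_0,R/c]$, where $|\varphi|$ is bounded away from $1$. In particular, for large $p$, the integral $\mathcal I(x,R\sqrt p)$ is bounded by a constant \emph{independent of $R$}.

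\subsection{A volume estimate}

Put $\alpha_j=\min\{1,\sqrt p/\|Xe_j\|\}$. These variables are independent and $\Ebb\alpha_j^{-2}\le2$. By Markov's inequality, for a suitable $C_0=C_0(D,\Lambda)$, the event
\[
 \mathcal W=\Bigl\{\prod_{j\le q}\alpha_j\ge e^{-C_0p}\Bigr\}
\]
fails with probability at most $2^qe^{-2C_0p}\le e^{-Dp}$.

Given $T_1,\dots,T_m\subset[q]$, let $\mathcal V$ be the space of $q\times m$ matrices $x$ whose $i$th column $x^i$ is supported in $T_i$, and let $d=\dim\mathcal V$. Let $\gamma$ be the law on $\mathcal V$ with independent $N(0,1/p)$ coordinates. For $\Sigma\subset\mathcal V$, let $\Sigma^\rho$ be the set of points of $\mathcal V$ at entrywise distance less than $\rho/\sqrt p$ from $\Sigma$. Let $\mathcal E(\Sigma,\rho)$ be the event that $\mathcal W$ holds and some $x\in\Sigma$ satisfies $\|Xx^i\|\le\rho\sqrt p$ for all $i$.

\begin{lemma}[Volume estimate]\label{lem:volume}
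For $0<\rho\le1$,
\begin{equation}\label{eq:vol1}
 \Pbb(\mathcal E(\Sigma,\rho))\le C^p\Bigl(\frac{\sqrt p}{\rho}\Bigr)^{d}
 \int_{\Sigma^\rho}\bigl(\Ebb e^{-\|z^\top b\|^2/\rho^2}\bigr)^p\,dz .
\end{equation}
Suppose also that $|T_i|=p+k$ for all $i$, that the matrices in $\Sigma$ have unit columns, and that $\mathcal I(z,1/\rho)\le C_*$ on $\Sigma^\rho$. Then
\begin{equation}\label{eq:vol2}
 \Pbb(\mathcal E(\Sigma,\rho))\le C^p\rho^{-km}\gamma(\Sigma^\rho).
\end{equation}
The constants depend only on $D,\Lambda,m$ and, in \eqref{eq:vol2}, on $C_*$.
\end{lemma}

\begin{proof}
Fix $X$ in the event, and a corresponding $x$. Let $w\in\mathcal V$ have independent coordinates, with $w_{ji}$ uniform on $(-\alpha_j\rho/\sqrt p,\ \alpha_j\rho/\sqrt p)$. Then $x+w\in\Sigma^\rho$ and
\[
 \Ebb_w\|X(x+w)\|_{\HS}^2\le m\rho^2(p+q).
\]
The density of $w$ is at most $(\sqrt p/\rho)^de^{mC_0p}$. Jensen's inequality therefore gives
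\[
 \int_{\Sigma^\rho}e^{-\|Xz\|_{\HS}^2/\rho^2}\,dz\ge e^{-m(p+q+C_0p)}\Bigl(\frac{\rho}{\sqrt p}\Bigr)^d .
\]
Markov's inequality, Fubini's theorem and the independence of the rows of $X$ yield \eqref{eq:vol1}.

Under the further hypotheses, the integrand in \eqref{eq:vol1} is at most $(C_mC_*\rho^m)^p$ by \eqref{eq:esseen}. Also $d=m(p+k)$. Finally $\|z\|_{\HS}\le C$ on $\Sigma^\rho$, so $p^{d/2}dz\le C^pd\gamma(z)$ there. This proves \eqref{eq:vol2}.
\end{proof}

\subsection{Spread and absence of gaps}

\begin{lemma}[One vector]\label{lem:spread}
With overwhelming probability, every unit $x\in\R^q$ with $\|Xx\|\le1$ is $c$-spread.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the unit vectors with at most $\delta p$ coordinates of modulus at least $\rho/\sqrt p$. Here $\rho\le1/(2\sqrt\Lambda)$ and $\delta$ are small constants. Each $z\in\Sigma^\rho$ has $1/2\le\|z\|\le3/2$, and $|z_j|<2\rho/\sqrt p$ outside a set of $\lceil\delta p\rceil$ indices. Hence
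\[
 (\sqrt p/\rho)^q\vol(\Sigma^\rho)\le8^q\bigl(C/(\rho\sqrt\delta)\bigr)^{\lceil\delta p\rceil}\le9^q
\]
if $\delta$ is small in terms of $\rho$. By \eqref{eq:vol1},
\[
 \Pbb(\mathcal E(\Sigma,\rho))\le C^p9^q\bigl(Q(\sqrt\rho)+e^{-1/\rho}\bigr)^p .
\]
By \eqref{eq:Q}, this is at most $e^{-Dp}$ for small $\rho$. A unit vector outside $\Sigma$ is spread, because at most $\delta p/2$ of its coordinates exceed $\sqrt{2/(\delta p)}$ in modulus.
\end{proof}

For the rest of the section, fix $m\ge1$ and $\delta>0$, and suppose that
\begin{equation}\label{eq:sep}
 |T_i|=p+k,\qquad |T_i\setminus T_{i'}|\ge\delta p\quad(i\ne i').
\end{equation}
All estimates are uniform over such sets.

\begin{lemma}[Separated supports]\label{lem:gaps}
With overwhelming probability, every $x\in\mathcal V$ with unit columns and $\max_i\|Xx^i\|\le1$ has the following properties.
\begin{enumerate}
\item[(i)] The matrix $x$ is $c$-spread.
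\item[(ii)] If $\|\theta\|=1$ and $|\theta_i|\ge m^{-1/2}$, then fewer than $\delta p$ indices $j\in T_i$ satisfy $|(x\theta)_j|\le c/\sqrt p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, part (i) follows from Lemma~\ref{lem:spread}.

\emph{Part (i) for $m$ implies part (ii) for $m$.} Let $c$ be the constant in (i), and let $\rho$ be a small constant. Let $\Sigma$ consist of the $c$-spread matrices in $\mathcal V$ with unit columns that violate (ii) with $\rho$ in place of $c$. Every $z\in\Sigma^\rho$ is $c/2$-spread, so by \eqref{eq:lowfreq} the integral $\mathcal I(z,1/\rho)$ is bounded independently of $\rho$.

Fix a $\rho$-net of the unit sphere of $\R^m$ with at most $(3/\rho)^m$ points. For each $z\in\Sigma^\rho$ there are a net point $\theta'$, an index $i$ with $|\theta'_i|\ge1/(2\sqrt m)$, and a set $P\subset T_i$ of size $\lceil\delta p\rceil$, such that $\|(z\theta')_P\|\le C\rho$. Under $\gamma$, the coordinates of $(z\theta')_P$ are independent Gaussians of variance at least $1/(4mp)$. Therefore
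\[
 \gamma(\Sigma^\rho)\le m2^q(3/\rho)^m(C\rho)^{\delta p}.
\]
For small $\rho$, \eqref{eq:vol2} gives $\Pbb(\mathcal E(\Sigma,\rho))\le e^{-Dp}$.

\emph{Part (ii) for $m-1$ implies part (i) for $m\ge2$.} Apply (ii), with $\delta/2$ in place of $\delta$, to every subfamily of $m-1$ sets. Given a unit $\theta$, let $\theta_i$ and $\theta_{i'}$, with $i\ne i'$, be coordinates of largest and smallest modulus. Deleting $\theta_{i'}$ leaves a vector of norm at least $1/\sqrt2$, and does not change $x\theta$ on $T_i\setminus T_{i'}$. So at least $\delta p/2$ coordinates of $x\theta$ exceed $c/\sqrt{2p}$ in modulus. Since $\|x\theta\|^2\le m$, at most $\delta p/4$ exceed $2\sqrt{m/(\delta p)}$.
\end{proof}

\subsection{Exponentially small scales}

Almost surely, each space $\ker X\cap\R^{T_i}$ has dimension $k$. Let $x$ be the $q\times km$ matrix formed from orthonormal bases of these $m$ spaces.

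\begin{proposition}[Joint Fourier decay]\label{prop:smooth}
For every $D\ge1$ there are $c,C$ such that, with probability at least $1-e^{-Dp}$,
\begin{equation}\label{eq:decay}
 \int_{t\le\|\theta\|\le e^{Dp}}\Phi(x\theta)\,d\theta\le Ce^{-ct^2}+e^{-cp}\qquad\text{for all }t\ge0 .
\end{equation}
On this event, for $b$ independent of $X$ and every $\rho\ge e^{-Dp}$,
\begin{equation}\label{eq:smallball}
 \sup_w\Pbb\{\|x^\top b-w\|\le\rho\mid X\}\le C\rho^{km}.
\end{equation}
\end{proposition}

\begin{proof}
Put $m_0=km$. For unit $\theta$, the vector $x\theta$ is a combination of unit vectors from the $m$ spaces, with a unit vector of coefficients. So $x$ is $c$-spread with overwhelming probability, by Lemma~\ref{lem:gaps}(i). We will use Lemma~\ref{lem:volume} with each $T_i$ repeated $k$ times.

Fix $\eta\in(0,1/2)$ so small that $(2\eta)^{p/2}$ times the volume of the ball of radius $e^{Dp}$ in $\R^{m_0}$ is at most $e^{-p}$ for large $p$. Call $u\in\R^q$ \emph{$\eta$-resonant} if fewer than $p/2$ coordinates satisfy $|\varphi(u_j)|\le\eta$. Suppose that $\|u'-u\|_\infty\le\eta/2$. If $u$ is $\eta$-resonant, then $u'$ is $\eta/2$-resonant. If it is not, then $\Phi(u')\le(2\eta)^{p/2}$.

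For a large constant $R$, let
\[
 \mathcal L=\{\theta\in p^{-1}\mathbb Z^{m_0}:R\sqrt p\le\|\theta\|\le2e^{Dp}\}.
\]
Suppose that no $x\theta$ with $\theta\in\mathcal L$ is $\eta$-resonant. Rounding $\theta$ to the lattice changes $x\theta$ by at most $m_0/p$ in each coordinate, so $\Phi(x\theta)\le(2\eta)^{p/2}$ for $2R\sqrt p\le\|\theta\|\le e^{Dp}$. Together with \eqref{eq:lowfreq}, this gives \eqref{eq:decay}, and \eqref{eq:smallball} follows from \eqref{eq:esseen}.

It remains to exclude a shortest resonant point. Fix $\theta_*\in\mathcal L$ and put $\rho=2/\|\theta_*\|$. Let $\Sigma$ consist of the $c$-spread $x\in\mathcal V$ with unit columns for which $x\theta_*$ is $\eta$-resonant, while $x\theta$ is not for any shorter $\theta\in\mathcal L$. If $z\in\Sigma^\rho$ is close to $x\in\Sigma$, then $z$ is $c/2$-spread and
\[
 \|(z-x)\theta\|_\infty\le2\sqrt{m_0/p}\qquad(\|\theta\|\le\|\theta_*\|).
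\]
This has two consequences.

First, rounding to the lattice and the minimality of $\theta_*$ give $\Phi(z\theta)\le(2\eta)^{p/2}$ for $2R\sqrt p\le\|\theta\|\le1/\rho$. With \eqref{eq:lowfreq}, we get $\mathcal I(z,1/\rho)\le C_*$, where $C_*$ is independent of $R$.

Second, $z\theta_*$ is $\eta/2$-resonant. Choose a coordinate of $\theta_*$ of modulus at least $R\sqrt{p/m_0}$, and let $T$ be the support assigned to the corresponding column. At least $p/2$ indices $j\in T$ satisfy $|\varphi((z\theta_*)_j)|>\eta/2$. Under $\gamma$, the variables $(z\theta_*)_j$, $j\in T$, are independent centered Gaussians of variance at least $R^2/m_0$. By \eqref{eq:wiener} and Markov's inequality, each satisfies that inequality with probability at most $\beta(R)$, where $\beta(R)\to0$ as $R\to\infty$. Hence $\gamma(\Sigma^\rho)\le2^q\beta(R)^{p/2}$.

We have $\rho\ge e^{-Dp}$ and $|\mathcal L|\le e^{Cp}$. By \eqref{eq:vol2}, the union over $\theta_*$ of the events $\mathcal E(\Sigma,\rho)$ has probability at most $C^p\beta(R)^{p/2}$, with $C$ independent of $R$. Taking $R$ large completes the proof.
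\end{proof}

\section{Conditional estimates for one submatrix}\label{sec:one}

Fix the order $\ell$ in \eqref{eq:goal}. We apply Section~\ref{sec:kernel} with $D$ so large that $K^{2\ell+2}\le e^{DM/2}$. The symbol $\err$ denotes any quantity of size $O(M^Ce^{-DM})$, and an event of probability $\err$ is called \emph{negligible}.

\subsection{Row and column probes}

Let $B=A_T\in\R^{n\times M}$, with rows relabeled by $[n]$. Write $\sigma=\smin(B)$ and $y=y_T$, and let $v$ be a unit vector with $\|Bv\|=\sigma$.

For $a\in[M]$, let $B^{(a)}$ be $B$ with its $a$th column $b_a$ removed. Let $U^a\in\R^{n\times k}$ be an orthonormal basis of the left kernel of $B^{(a)}$, chosen as a function of $B^{(a)}$. For a $k$-set $J\subset[n]$, let $\nu_J$ be a unit normal to the $M-1$ rows outside $J$. Define vectors in $\R^k$ by
\[
 \zeta_a=(U^a)^\top b_a,\qquad h_J=B_J\nu_J .
\]
Since $(U^a)^\top Bx=x(a)\zeta_a$ for every $x\in\R^M$,
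\begin{equation}\label{eq:probe}
 |v(a)|\,\|\zeta_a\|\le\sigma,\qquad (U^a_J)^\top h_J=\nu_J(a)\,\zeta_a .
\end{equation}
Proposition~\ref{prop:smooth} with $m=1$ gives, for $\rho\ge e^{-D(M-1)}$,
\begin{align}
 \sup_w\Pbb\{\|\zeta_a-w\|\le\rho\mid B^{(a)}\}&\le C\rho^k,\label{eq:col}\\
 \Pbb\{|\langle B_j,\nu_J\rangle|\le\rho\mid B_{J^c}\}&\le C\rho\qquad(j\in J).\label{eq:row}
\end{align}
Each bound holds outside a negligible event determined by the matrix conditioned on. The $k$ coordinates of $h_J$ are independent given $B_{J^c}$.

Fix $\delta>0$, and let $P\subset[n]$ be deterministic with $|P|\ge\delta M$. We write $\avg_J$ for the average over all $k$-subsets of $P$.

\begin{lemma}[Small-ball estimate]\label{lem:sb}
Outside a negligible event, for all $0\le t\le1$,
\begin{equation}\label{eq:avg}
 \1\{\sigma\le t\}\le2^k\avg_J\1\{\|h_J\|\le C\sqrt M\,t\}.
\end{equation}
Consequently, for all $t\ge0$,
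\begin{equation}\label{eq:sb}
 \Pbb\{\sigma\le t\}\le C(\sqrt M\,t)^k+\err .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\sigma\le1$. Let $U\in\R^{n\times k}$ consist of a left singular vector for $\sigma$ and an orthonormal basis of $\ker B^\top$. Then $\|B^\top U\|=\sigma$. Apply Lemma~\ref{lem:gaps}(ii), with $m=1$, to $(B^{(1)})^\top$. Outside a negligible event, for each unit $\theta$, all but $\delta M/4$ rows satisfy $|U_j\theta|\ge c/\sqrt M$. Also, all but $\delta M/4$ rows satisfy $\|U_j\|^2\le4k/(\delta M)$.

Choose $k$ rows from $P$ one at a time, each time taking $\theta$ orthogonal to those already chosen. At each step at least $|P|/2$ rows satisfy both bounds. Hence a fraction at least $2^{-k}$ of the sets $J$ have $|\det U_J|\ge cM^{-k/2}$ and $\|U_J\|\le CM^{-1/2}$, and so $\smin(U_J)\ge c/\sqrt M$. Since
\[
 \|U_J^\top h_J\|=\|U^\top B\nu_J\|\le\sigma ,
\]
this proves \eqref{eq:avg}. Taking expectations with $P=[n]$ and using \eqref{eq:row} gives \eqref{eq:sb}, which is trivial for $t>1$.
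\end{proof}

\subsection{The conditional Laplace transform}

\begin{proposition}[Conditional asymptotics]\label{prop:cond}
Fix $s>0$ and put $F_P=K\,\Ebb[e^{-sy}\mid B_{P^c}]$. Uniformly over $|P|\ge\delta M$,
\[
 \Ebb|F_P-s^{-k}|^\ell\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $L^1$.} We have
\[
 e^{-sy}\le\sum_{i=1}^{M^2}e^{-s(i-1)}\1\{y\le i\}+e^{-sM^2}.
\]
By \eqref{eq:avg} and \eqref{eq:row}, $F_P\le C+F'$, where $F'\ge0$ and $\Ebb F'\le K\err$. Since $F_P\le K$, it follows that $\Ebb(F_P-C)_+^\ell\le K^\ell\err\to0$. It therefore suffices to prove convergence in $L^1$.

\emph{Step 2: a local limit.} Define
\[
 Y_J=\exp\Bigl(-\frac{s^2\|h_J\|^2}{2\eps^2}\Bigr),\qquad \widetilde Y=\avg_JY_J .
\]
Since $K\eps^k=1$, Fourier inversion gives
\[
 K\,\Ebb[Y_J\mid B_{J^c}]=\Biggl(\frac1{s\sqrt{2\pi}}\int_\R\prod_{a=1}^M\varphi(\theta\nu_J(a))\,e^{-\eps^2\theta^2/(2s^2)}\,d\theta\Biggr)^k .
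\]
By Lemma~\ref{lem:deloc}, $\|\nu_J\|_\infty\to0$ in probability. So the product tends to $e^{-\theta^2/2}$ in probability, uniformly on bounded intervals. The rest of the range $|\theta|\le e^{D(M-1)}$ is controlled by \eqref{eq:decay}. Beyond that range, the Gaussian factor has integral $o(1)$. Thus the left side tends to $s^{-k}$ in probability. It is bounded by $C$ outside a negligible event and by $K$ always, so it converges in $L^1$. Averaging gives
\[
 K\,\Ebb[\widetilde Y\mid B_{P^c}]\longrightarrow s^{-k}\quad\text{in }L^1 .
\]
It remains to prove
\begin{equation}\label{eq:compare}
 K\,\Ebb\bigl|e^{-sy}-\widetilde Y\bigr|\longrightarrow0 .
\end{equation}

\emph{Step 3: a deterministic comparison.} Let $w_a$ minimize $\|Bw\|$ subject to $w(a)=1$. Then $Bw_a=U^a\zeta_a$, so
\begin{equation}\label{eq:sandwich}
 |v(a)|\,\|\zeta_a\|\le\sigma\le\|\zeta_a\|/\|w_a\| .
\end{equation}
For any $x$, the vector $B(x-x(a)w_a)$ is the orthogonal projection of $Bx$ onto the column span of $B^{(a)}$. Hence, if $\smin(B^{(a)})\ge1/M$, every unit vector $x$ satisfies
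\begin{equation}\label{eq:align}
 \bigl|\,|x(a)|\,\|w_a\|-1\bigr|\le\|x-x(a)w_a\|\le M\|Bx\| .
\end{equation}
Applying \eqref{eq:sb} to an $(M-1)\times(M-1)$ submatrix gives
\begin{equation}\label{eq:minor}
 \Pbb\{\smin(B^{(a)})<1/M\}\le CM^{-1/2}.
\end{equation}

\emph{Step 4: the range $y\le R$, with $R$ fixed.} Call a column $a$ \emph{regular} if $\smin(B^{(a)})\ge1/M$ and the empirical distribution of $(\sqrt M\,U^a_j)_{j\in P}$ is within $\eta_M$ of $N(0,I_k)$ in the bounded Lipschitz metric. Regularity depends only on $B^{(a)}$. By \eqref{eq:minor} and Lemma~\ref{lem:profile}, we can choose $\eta_M\to0$ so that each column is regular with probability $1-o(1)$.

Outside a negligible event, $y\le R$ implies that $v$ is spread, by Lemma~\ref{lem:spread} applied to $M-1$ rows of $B$. By \eqref{eq:probe}, at least $cM$ columns then have $\|\zeta_a\|\le CR\eps$. By \eqref{eq:col}, the expected number of irregular columns with this property is $o(M/K)$. Thus, apart from an event of probability $o(1/K)$, the inequality $y\le R$ implies that some regular column $a$ has $\|\zeta_a\|\le CR\eps$.

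Fix such a column and put $e=\zeta_a/\|\zeta_a\|$. For a uniformly random ordered $k$-subset $J$ of $P$, the law of $\sqrt M\,U_J^a$ converges to that of a standard Gaussian $k\times k$ matrix $G$. In particular, $\smin(U_J^a)\ge1/M$ for all but a fraction $o(1)$ of the sets $J$. For these sets, \eqref{eq:probe} shows that $\|B\nu_J\|=\|h_J\|$ is exponentially small. Applying \eqref{eq:align} to $v$ and to $\nu_J$, and using \eqref{eq:sandwich}, gives $|\nu_J(a)|\,\|\zeta_a\|=(1+o(1))\sigma$. By \eqref{eq:probe} again,
\[
 \frac{\|h_J\|}{\eps}=(1+o(1))\,y\,\bigl\|(\sqrt M\,U_J^a)^{-\top}e\bigr\| .
\]
By rotational invariance, $1/\|G^{-\top}e\|$ is distributed as the distance from one column of $G$ to the span of the others, that is, as $|g|$. Therefore
\[
 \widetilde Y=\Ebb_g e^{-s^2y^2/(2g^2)}+o(1)=e^{-sy}+o(1).
\]
The error is uniform, since $y$ and $e$ range over compact sets. As $\Pbb\{y\le R\}=O(1/K)$ by \eqref{eq:sb}, the range $y\le R$ contributes $o(1)$ to \eqref{eq:compare}.

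\emph{Step 5: the range $y>R$.} By \eqref{eq:sb}, $\limsup_MK\,\Ebb[e^{-sy};y>R]\to0$ as $R\to\infty$. By \eqref{eq:row}, $\limsup_MK\,\Ebb[Y_J;\|h_J\|>L\eps]\to0$ as $L\to\infty$. It is thus enough to show that, for each fixed $L$ and any $J$,
\begin{equation}\label{eq:tail}
 \limsup_MK\,\Pbb\{\|h_J\|\le L\eps,\ y>R\}\le CL^{k+1}/R .
\end{equation}
Outside a negligible event $\nu_J$ is spread, so at least $cM$ columns have $|\nu_J(a)|\ge c/\sqrt M$. On the event in \eqref{eq:tail}, each of these columns satisfies, by \eqref{eq:probe},
\[
 \zeta_a\in\mathcal K_a:=\{(U_J^a)^\top h:\ \|h\|\le CL\eps\sqrt M\}.
\]
If also $\smin(B^{(a)})\ge1/M$, then \eqref{eq:align}, \eqref{eq:sandwich} and \eqref{eq:probe} give
\[
 R\eps/\sqrt M<\sigma\le2|\nu_J(a)|\,\|\zeta_a\|\le2L\eps\|U_J^a\| .
\]
In either case the event
\[
 \mathcal B_a=\{\smin(B^{(a)})<1/M\}\cup\{\sqrt M\,\|U_J^a\|\ge R/(2L)\}
\]
occurs. Both $\mathcal K_a$ and $\mathcal B_a$ are determined by $B^{(a)}$.

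Cover the ellipsoid $\mathcal K_a$ by balls of radius $e^{-D(M-1)}$. Outside a negligible event, \eqref{eq:col} gives
\[
 \Pbb\{\zeta_a\in\mathcal K_a\mid B^{(a)}\}\le C(L\eps)^kM^{k/2}|\det U_J^a|+\err .
\]
Exchangeability of the rows and the Cauchy--Binet formula give
\[
 \Ebb\|U_J^a\|_{\HS}^2=k^2/n,\qquad \Ebb(\det U_J^a)^2=\binom nk^{-1}.
\]
In particular $\Pbb(\mathcal B_a)\le CL^2/R^2+o(1)$. By Cauchy--Schwarz,
\[
 K\,\Pbb(\{\zeta_a\in\mathcal K_a\}\cap\mathcal B_a)\le CL^{k+1}/R+o(1).
\]
At least $cM$ of these $M$ events occur, so Markov's inequality proves \eqref{eq:tail}. Letting $M$, then $R$, then $L$ tend to infinity proves \eqref{eq:compare}.
\end{proof}

\section{Overlap estimates}\label{sec:overlap}

The two bounds in this section lose powers of $M$. They will only be used against exponential savings.

\begin{lemma}[Arbitrary pairs]\label{lem:pair}
For distinct $n$-sets $T,T'$,
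\[
 \Pbb(E_T\cap E_{T'})\le M^CK^{-1}\sqrt\eps .
\]
\end{lemma}

\begin{proof}
Use the notation of Section~\ref{sec:one} for $B=A_T$. Choose $j\in T\setminus T'$ and a $k$-set $J\subset T$ containing $j$. Some column has $|v(a)|\ge M^{-1/2}$, so \eqref{eq:probe} gives
\[
 E_T\subset\{\|h_J\|\le M^2\sqrt\eps\}\ \cup\ \bigcup_{a}\{\|\zeta_a\|\le M^2\eps,\ \smin(U_J^a)\le\sqrt\eps\}.
\]
Neither $\nu_J$ nor $E_{T'}$ depends on row $j$. By \eqref{eq:row} and \eqref{eq:sb}, the first event meets $E_{T'}$ with probability at most $M^CK^{-1}\sqrt\eps$.

If $\smin(U_J^a)\le\sqrt\eps$, some unit vector $u$ has $u^\top B^{(a)}=0$ and $\|u_J\|\le\sqrt\eps$. The square matrix $B^{(a)}_{J^c}$ then has least singular value at most $2\sqrt\eps\,\|B_J\|$. It is independent of $B_J$, and $\Ebb\|B_J\|\le\sqrt{kM}$. So \eqref{eq:sb} bounds the probability of this by $CM\sqrt\eps$. Conditioning on $B^{(a)}$ and applying \eqref{eq:col} bounds each remaining event by $M^CK^{-1}\sqrt\eps$.
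\end{proof}

Call $T_1,\dots,T_m$ \emph{$\delta$-separated} if $|T_i\setminus T_{i'}|\ge\delta M$ for $i\ne i'$.

\begin{lemma}[Separated families]\label{lem:far}
Fix $\delta>0$. For $m\le2\ell$ and $\delta$-separated $n$-sets $T_1,\dots,T_m$,
\[
 \Pbb(E_{T_1}\cap\dots\cap E_{T_m})\le M^CK^{-m}.
\]
\end{lemma}

\begin{proof}
Let $v_i$ and $\zeta_{i,a}$ be the vectors of Section~\ref{sec:one} for $A_{T_i}$. Apply Lemma~\ref{lem:gaps}(ii), for a single vector, to $M-1$ rows of each $A_{T_i}$. Outside a negligible event, $E_{T_i}$ implies $|v_i(a)|\ge c/\sqrt M$ for all but $M/(2m)$ columns. If all $m$ events occur, some column $a$ works for every $i$. Then \eqref{eq:probe} gives $\|\zeta_{i,a}\|\le CM^2\eps$ for all $i$.

For fixed $a$, let $X$ be the transpose of $A$ with column $a$ removed, and let $b$ be that column. The vector $(\zeta_{1,a},\dots,\zeta_{m,a})$ is $x^\top b$ in the notation of Proposition~\ref{prop:smooth}. By \eqref{eq:smallball}, the inequalities hold with probability at most $C(M^2\eps)^{km}+\err$. Now sum over $a$.
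\end{proof}

\section{Poisson limit theorem}\label{sec:main}

\begin{theorem}[Universal Poisson limit]\label{thm:main}
Fix $r\ge0$. Let $A\in\R^{N\times M}$ have iid entries satisfying \eqref{eq:H}, and assume \eqref{eq:aspect}. Then the point process
\[
 \Xi_M=\sum_{|T|=M+r}\delta_{y_T},\qquad y_T=\sqrt M\binom N{M+r}^{1/(r+1)}\smin(A_T),
\]
converges in distribution to the Poisson process on $[0,\infty)$ with intensity $y^r\,dy/r!$. All joint moments of its counts in bounded intervals converge. In particular,
\[
 \Pbb\Bigl\{\min_{|T|=M+r}y_T>t\Bigr\}\longrightarrow\exp\Bigl(-\frac{t^{r+1}}{(r+1)!}\Bigr),\qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
We prove \eqref{eq:goal}. For a tuple of $n$-sets $(T_1,\dots,T_\ell)$, put
\[
 P_i=T_i\setminus\bigcup_{i'\ne i}T_{i'} .
\]
Call the tuple \emph{typical} if $|P_i|\ge\delta_0M$ for all $i$. For suitable $\delta_0,c_0>0$, at most $K^\ell e^{-c_0M}$ tuples are not typical. To see this, form $\ell$ independent sets by including each index with probability $n/N$, which is bounded away from $0$ and $1$. Chernoff's bound applies to each $|P_i|$, and all the sets have size $n$ with probability at least $(N+1)^{-\ell}$.

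\emph{Typical tuples.} Condition on the rows outside $\bigcup_iP_i$. The variables $y_{T_i}$ become independent, so
\[
 K^\ell\,\Ebb\prod_ie^{-s_iy_{T_i}}=\Ebb\prod_iF_{P_i}.
\]
Here $F_{P_i}$ is the variable of Proposition~\ref{prop:cond} for $A_{T_i}$ and $s_i$. By that proposition and H\"older's inequality, the right side tends to $\prod_is_i^{-k}$, uniformly over typical tuples. There are $(1-o(1))K^\ell$ such tuples, and each consists of distinct sets. They give the limit in \eqref{eq:goal}.

\emph{Other tuples.} Since $e^{-sy_T}\le\1_{E_T}+e^{-sM^2}$, it suffices to show that the sum of $\Pbb(\bigcap_iE_{T_i})$ over the other tuples of distinct sets tends to zero. Let $V$ be the number of $n$-sets $T'$ with $|T\setminus T'|<\delta M$, for a given $T$. Then
\[
 V=\sum_{0\le j<\delta M}\binom nj\binom{N-n}j\le e^{\psi(\delta)M},\qquad \psi(\delta)\to0\quad(\delta\to0).
\]
Fix $\delta$ so small that $V^{2\ell+1}\le\eps^{-1/4}$. By Lemma~\ref{lem:far}, the $\delta$-separated tuples that are not typical contribute at most $M^Ce^{-c_0M}$.

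To handle the tuples that are not $\delta$-separated, let $Z=\sum_T\1_{E_T}$. Every $2\ell$-tuple, with repetitions allowed, has a maximal $\delta$-separated subfamily. Given that subfamily, there are at most $CV^{2\ell}$ choices for the tuple. Lemma~\ref{lem:far} therefore gives
\[
 \Ebb Z^{2\ell}\le M^CV^{2\ell}.
\]
Let $\mathcal C$ be the event that $E_T\cap E_{T'}$ occurs for some pair with $0<|T\setminus T'|<\delta M$. By Lemma~\ref{lem:pair}, $\Pbb(\mathcal C)\le M^CV\sqrt\eps$. The remaining tuples thus contribute at most
\[
 \Ebb[Z^\ell\1_{\mathcal C}]\le\bigl(M^CV^{2\ell+1}\sqrt\eps\bigr)^{1/2}\le M^C\eps^{1/8}\longrightarrow0 .
\]
This proves \eqref{eq:goal}.

The left side of \eqref{eq:goal} is the Laplace transform of the $\ell$th factorial moment measure of $\Xi_M$. The right side is that of $\mu^{\otimes\ell}$, where $d\mu=y^r\,dy/r!$. By the continuity theorem for Laplace transforms, these measures converge on all bounded boxes. Hence the joint factorial moments of the counts in disjoint bounded intervals converge to those of independent Poisson variables. Poisson laws are determined by their moments, so the theorem follows.
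\end{proof}

\begin{corollary}[Limit law for phase retrieval]\label{cor:pr}
Fix $r\ge0$, let $N=2M-1+r$, and let $A$ have iid entries satisfying \eqref{eq:H}. Put
\[
 \kappa_M=\sqrt M\binom{2M-1+r}{M-1}^{1/(r+1)}.
\]
Then, for $t\ge0$,
\[
 \Pbb\{\kappa_M\,\omega(A)>t\}\longrightarrow e^{-t^{r+1}/(r+1)!},
\]
and both $\kappa_ML_A$ and its reciprocal are tight. At the critical threshold $r=0$, we have $L_A=\omega(A)$ almost surely and
\[
 \Pbb\{\omega(A)>t\,4^{-M}\}\longrightarrow e^{-t/(2\sqrt\pi)}.
\]
\end{corollary}

\begin{proof}
The law of $\omega(A)$ follows from Lemma~\ref{lem:reduction} and Theorem~\ref{thm:main}. For $r=0$, Stirling's formula gives $\kappa_M\sim4^M/(2\sqrt\pi)$.

Since $L_A\le\omega(A)$, the variables $\kappa_ML_A$ are tight. For the reciprocal we use a union bound, as in \cite{WHY}. There are at most $CK$ sets $I$ with $M\le|I|<M+r$. For each, $|I|=M-1+k_1$ and $|I^c|=M-1+k_2$, where $k_1,k_2\ge1$ and $k_1+k_2=k$. The two blocks are independent. By \eqref{eq:sb}, both have least singular value at most $t/\kappa_M=t\eps/\sqrt M$ with probability at most $C(t\eps)^k+\err$. Lemma~\ref{lem:reduction} now gives $\limsup_M\Pbb\{\kappa_ML_A\le t\}\le Ct^k$.
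\end{proof}

\begin{remark}
Among laws of mean zero and variance one, the conclusion of Theorem~\ref{thm:main}, including its moment statement, holds if and only if there are no atoms. If $\xi$ has an atom of mass $\beta>0$, the first two columns of $A$ coincide with probability at least $\beta^{2N}$. Then every $y_T$ vanishes, so $\Ebb\,\Xi_M([0,1])^\ell\ge\beta^{2N}K^\ell\to\infty$ for large $\ell$.

Convergence in distribution can fail too. In a $(2M-1)\times M$ sign matrix, the first two columns are equal or opposite on some $M$ rows, so $\omega(A)=0$. We do not decide whether convergence in distribution persists when the atoms are small.
\end{remark}

\appendix

\section{Delocalization with two moments}\label{app:deloc}

In both appendices, $k\ge1$ is fixed and $X$ is a $p\times(p+k)$ matrix of independent copies of $\xi$. We write $X^I$ for the submatrix of columns in $I$. We use two published results.

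The first is the Marchenko--Pastur law for iid entries of finite variance \cite[Theorem~3.6]{BS}. It says that the empirical distribution of the singular values of $X/\sqrt p$ converges in probability to the density $\pi^{-1}\sqrt{4-t^2}$ on $[0,2]$.

The second is due to Rudelson and Vershynin \cite[Corollary~1.4]{RVsb}. Let $Y$ have independent coordinates with $\sup_w\Pbb\{|Y_j-w|\le t\}\le\beta$, and let $\Pi$ be an orthogonal projection of rank $h$. Then
\begin{equation}\label{eq:RV}
 \Pbb\{\|\Pi Y\|\le t\sqrt h\}\le(C_1\beta)^h
\end{equation}
for an absolute constant $C_1$.

\begin{lemma}[No mass on small sets]\label{lem:deloc}
For every $\eta>0$ there is $\delta>0$ such that, with probability tending to one, $\|x_I\|\le\eta$ for all unit $x\in\ker X$ and all $|I|\le\delta p$.
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, we may fix $t\in(0,1)$ with $C_1Q(t)\le e^{-1}$. Let $\kappa\in(0,1)$ be small, and put $h=\lfloor\kappa p/2\rfloor$ and $d=\lceil\delta p\rceil$. With probability tending to one, $\|X\|_{\HS}^2\le2p^2$ and $XX^\top$ has at least $h$ eigenvalues below $\kappa^2p$. Call this event $\mathcal G$.

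For $|I|=d$, let $\Pi_I$ project onto the span of $h$ lowest eigenvectors of $X^{I^c}(X^{I^c})^\top$. This projection is independent of $X^I$. Since $X^{I^c}(X^{I^c})^\top\preceq XX^\top$, on $\mathcal G$ we have $\|\Pi_IX^{I^c}\|\le\kappa\sqrt p$. Thus every unit $x\in\ker X$ satisfies
\begin{equation}\label{eq:test}
 \|\Pi_IX^Ix_I\|\le\kappa\sqrt p .
\end{equation}

Put $\rho=t\sqrt{\kappa\delta}/4$. Let $\mathcal N$ consist of the points of $(\rho/\sqrt d)\mathbb Z^I$ with norm in $[1/2,3/2]$, so that $|\mathcal N|\le(C/\rho)^d$. By \eqref{eq:RV}, the inequality $\|\Pi_IX^Iz\|>t\sqrt h$ holds for all $I$ and all $z\in\mathcal N$ except with probability
\[
 \binom{p+k}d(C/\rho)^de^{-h}.
\]
This tends to zero if $\delta$ is small in terms of $\kappa$.

Given a unit $u\in\R^I$, round its coordinates independently and without bias to neighboring lattice values. The result $z$ lies in $\mathcal N$, and on $\mathcal G$
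\[
 \Ebb_z\|X^I(u-z)\|^2\le\frac{\rho^2\|X\|_{\HS}^2}{4d}\le\frac{t^2\kappa p}{32}\le\frac{t^2h}4 .
\]
Some outcome $z$ achieves this bound, so $\|\Pi_IX^Iu\|\ge t\sqrt h/2$ for every unit $u$. By \eqref{eq:test}, $\|x_I\|\le C\sqrt\kappa$, with $C$ independent of $\kappa$. Choose $\kappa$ so that this is at most $\eta$.
\end{proof}

\section{Gaussian profile of the kernel}\label{app:profile}

\begin{lemma}[Gaussian profile]\label{lem:profile}
Let $U\in\R^{(p+k)\times k}$ be an orthonormal basis of $\ker X$, and let $P\subset[p+k]$ be deterministic with $|P|\to\infty$. The bounded Lipschitz distance between $N(0,I_k)$ and the empirical distribution of $(\sqrt p\,U_j)_{j\in P}$ tends to zero in probability.
\end{lemma}

\begin{proof}
The distance does not depend on the basis, so take $U$ uniformly distributed among all orthonormal bases of $\ker X$. Its rows are then exchangeable. By a variance computation, it suffices to show that $\sqrt p\,U_1$ and $\sqrt p\,U_2$ converge jointly to independent standard Gaussian vectors.

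Fix $L>k$ and put $J=[L]$. Let $W\in\R^{p\times(L-k)}$ be an orthonormal basis of the left kernel of $X^{J^c}$, chosen as a function of that matrix. By Lemma~\ref{lem:deloc} applied to $(X^{J^c})^\top$, the largest row norm of $W$ tends to zero in probability. Lindeberg's theorem shows that $G=W^\top X^J$ converges in law to a standard Gaussian $(L-k)\times L$ matrix.

The kernel of $G$ is the column span of $U_J$, which has dimension $k$ almost surely. Given $X$, the matrix $O=U_J(U_J^\top U_J)^{-1/2}$ is a uniformly distributed orthonormal basis of this kernel. So, as $p\to\infty$, the matrix $O$ converges in law to a uniform orthonormal $k$-frame in $\R^L$. As $L\to\infty$, the first two rows of $\sqrt L$ times such a frame converge to independent standard Gaussian vectors. Since
\[
 \sqrt p\,U_J=\sqrt L\,O\,\Bigl(\frac pLU_J^\top U_J\Bigr)^{1/2},
\]
it remains to show that $(p/L)U_J^\top U_J\to I_k$ in probability, as $p\to\infty$ and then $L\to\infty$.

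By exchangeability, replace $J$ by a uniformly random $L$-set independent of $U$, and condition on $U$. Given $\eta>0$, take $\delta$ from Lemma~\ref{lem:deloc}, and call row $j$ heavy if $\|U_j\|^2>k/(\delta p)$. There are at most $\delta p$ heavy rows. With probability tending to one, their squared norms therefore sum to at most $k\eta^2$. On that event, their contribution to $(p/L)U_J^\top U_J$ has expected norm at most $k\eta^2$. The contribution of the other rows has mean within $k\eta^2+o(1)$ of $I_k$, and its entries have variance at most $k^2/(\delta^2L)$. Let $L\to\infty$ and then $\eta\to0$.
\end{proof}

\end{document}
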